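\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{enumitem,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\setlist[itemize]{itemsep=0pt}
\def\P{\ensuremath{\mathrm{P}}}
\def\FP{\ensuremath{\mathrm{FP}}}
\def\NP{\ensuremath{\mathrm{NP}}}
\def\coNP{\ensuremath{\mathrm{coNP}}}
\def\UP{\ensuremath{\mathrm{UP}}}
\def\PH{\ensuremath{\mathrm{PH}}}
\def\TFNP{\ensuremath{\mathrm{TFNP}}}
\def\SAT{\ensuremath{\mathrm{SAT}}}
\def\TAUT{\ensuremath{\mathrm{TAUT}}}
\def\DisjNP{\ensuremath{\mathrm{DisjNP}}}
\def\DisjCoNP{\ensuremath{\mathrm{DisjCoNP}}}
\def\hU{\ensuremath{\mathsf{UP}}}
\def\hDN{\ensuremath{\mathsf{DisjNP}}}
\def\hDC{\ensuremath{\mathsf{DisjCoNP}}}
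\def\hI{\ensuremath{\mathsf{NP}{\cap}\mathsf{coNP}}}
\def\hC{\ensuremath{\mathsf{CON}}}
\def\hCN{\ensuremath{\mathsf{CON^N}}}
\def\hS{\ensuremath{\mathsf{SAT}}}
\def\hT{\ensuremath{\mathsf{TFNP}}}
\def\hH{\ensuremath{\mathsf{H}}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\cM{\mathcal M}
\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\DeclareMathOperator{\tab}{tab}

\title{Oracles for All Possible Combinations of\\ Pudl\'ak's Incompleteness Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which combinations of eight hypotheses on complete problems and optimal proof systems hold relative to some oracle. Exactly 45 of the 256 truth assignments do. Each is realized with an infinite polynomial hierarchy, and with $\P=\NP\cap\coNP$ whenever $\NP\cap\coNP$ is to have complete sets. Each class that is to have no many-one complete problem has no Turing-complete one either.

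One of the 45 cases strengthens the oracle of Ehrmanntraut, Egidy, and Gla{\ss}er. Another has complete disjoint $\coNP$-pairs but no complete problem for $\TFNP$, which settles the last open implication between two hypotheses of Pudl\'ak's program.
\end{abstract}

\section{Introduction}

Whether promise classes have complete problems, and whether optimal proof systems exist, are old and closely related questions. Pudl\'ak~\cite{pud17} studies the expected negative answers as a family of hypotheses. Completeness is meant in the many-one sense unless we say otherwise.
\begin{center}
\begin{tabular}{rl}
\hI: & no set is complete for $\NP\cap\coNP$\\
\hU: & no set is complete for \UP\\
\hDN: & no disjoint \NP-pair is complete\\
\hDC: & no disjoint \coNP-pair is complete\\
\hT: & no search problem is complete for \TFNP\\
\hC: & \TAUT\ has no p-optimal proof system\\
\hCN: & \TAUT\ has no optimal proof system\\
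\hS: & \SAT\ has no p-optimal proof system
\end{tabular}
\end{center}
There are relativizable proofs \cite{raz94,kmt03,bkm09,pud17} of
\begin{equation}\tag{I1}
\hDN\Rightarrow\hCN\Rightarrow\hC,\qquad \hU\Rightarrow\hC,\qquad \hDC\Rightarrow\hT\Rightarrow\hS,
\end{equation}
of $\hI\Rightarrow\hC\vee\hS$ \cite{kmt03}, and, by K\"obler and Messner \cite{km00,bkm09}, of
\begin{equation}\tag{I2}
\hC\Rightarrow\hCN\vee\hS.
\end{equation}

Pudl\'ak asked for oracles that separate the hypotheses, and a series of papers has supplied them \cite{gssz04,kha22,dos20a,dos20b,dg20}. Ehrmanntraut, Egidy, and Gla{\ss}er~\cite{eeg22} make all hypotheses except \hI\ true while $\P=\NP\cap\coNP$. Dingel, Egidy, and Gla{\ss}er~\cite{deg24} combine \hU\ with $\NP=\mathrm{PSPACE}$. This left one implication between two hypotheses undecided, namely $\hT\Rightarrow\hDC$. An oracle against it was announced in a 2019 preprint~\cite{dos19}, but later work lists the question as open \cite{eeg22,deg24}; see also \cite{egi26a}. We make no use of that preprint.

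\paragraph{Our Contribution.}
We decide the relativized status of every Boolean combination of the hypotheses. First, we give relativizable proofs of four implications that we have not found in the literature:
\begin{align}
\hS&\Rightarrow\hC\vee\hT,\tag{I3}\\
\hU&\Rightarrow\hDN\vee\hS,\tag{I4}\\
\hI&\Rightarrow\hDN\vee\hS,\tag{I5}\\
\hI&\Rightarrow\hC\vee\hDC.\tag{I6}
\end{align}
Call a set $\cS$ of hypotheses \emph{admissible} if making exactly its members true satisfies (I1)--(I6). Table~\ref{tab:count} lists the 45 admissible sets. Second, we show that there are no further constraints: every admissible set is the set of true hypotheses relative to some oracle (Theorem~\ref{thm:main}). Three consequences stand out.
\begin{enumerate}
\item The main theorem of \cite{eeg22} holds for Turing reductions and together with an infinite polynomial hierarchy (Corollary~\ref{cor:eeg}).
\item The implication $\hT\Rightarrow\hDC$ fails relative to an oracle, even one with $\P=\NP\cap\coNP$ and a p-optimal proof system for \TAUT\ (Corollary~\ref{cor:tfnp}).
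\item The classification extends to the ten conjectures of \cite{deg24}, which include $\P\ne\NP$ and $\NP\ne\coNP$ (Corollary~\ref{cor:ten}).
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
 & none & \hS & \hT & \hDC\\\hline
none & 1 & 0 & 1 & 2\\
\hC & 0 & 4 & 4 & 4\\
\hCN & 1 & 4 & 4 & 4\\
\hDN & 4 & 4 & 4 & 4
\end{tabular}
\caption{Numbers of admissible sets, by the strongest true hypothesis in each of the two chains of (I1). Entry 4: both \hU\ and \hI\ are free. Entry 2: only \hI\ is free, and \hU\ is false. Entry 1: both are false.}\label{tab:count}
\end{table}

\paragraph{Open questions.}
Our construction is not effective, and we do not try to bound the complexity of the oracles. We also leave open whether the oracle of Corollary~\ref{cor:tfnp} can make all disjoint \coNP-pairs \P-separable.

\paragraph{Background on related oracles and techniques.}
The work closest to Corollary~\ref{cor:tfnp} is the recent oracle of Egidy, Gla{\ss}er, and Pleyer~\cite{egp26}. Relative to it, all disjoint \coNP-pairs are \P-separable although \TFNP\ contains hard problems. That result concerns solvability, ours concerns completeness, and neither statement contains the other. Oracles without Turing-complete problems are known for \UP\ \cite{hjv93} and for \DisjNP\ \cite{gssz04}. An infinite polynomial hierarchy has been combined with \hCN\ \cite{eg25}, with \hDN\ \cite{egi26b}, and with $\neg\hC\wedge\neg\hS$ \cite{egi26a}.

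Several of our tools are borrowed. Destroying a candidate if possible, and otherwise diagonalizing against it on reserved lengths, is the scheme of \cite{hh88,dg20,eeg22}. Recording the soundness of machines in the oracle is used in \cite{dos20a,dos20b,egi26a}, and our gadget $\Gamma_4$ follows the coding idea of \cite{dos20b}. Gadget $\Gamma_9$, the hints for $\NP\cap\coNP$, and the way we bound their dependencies are adapted from \cite{eeg22}. We use the decision trees of \cite{bi87,hh90,tar89} much as Fortnow and Rogers~\cite{fr02} do. Buhrman et al.~\cite{bfkrv06} already used random oracle contents to control total \NP-machines. The main new ingredients are the gadgets $\Gamma_5$, $\Gamma_6$, $\Gamma_7$, $\Gamma_{10}$ and a framework in which all gadgets can be mixed.

Section~\ref{sec:prelim} fixes notation and proves the combinatorial lemmas. Section~\ref{sec:impl} proves the implications, and Section~\ref{sec:constr} builds the oracles.

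\section{Preliminaries}\label{sec:prelim}

Let $\Sigma=\{0,1\}$. All classes, reductions, and proof systems are relative to an oracle.

A \emph{circuit} is a Boolean circuit with oracle gates, possibly without inputs. Its size $|C|$ is the length of its encoding and can be increased by padding. One evaluation of $C$ queries at most $|C|$ words, of total length at most $|C|$. A \emph{witness} of $C$ is an accepted input. We write $C\times D$ for the conjunction of $C$ and $D$ on separate inputs.

We take \SAT\ to be the set of satisfiable circuits and, after negation, \TAUT\ to be the set of unsatisfiable ones. Any other complete sets give the same hypotheses \cite{kmt03}. A \emph{proof system} for $L$ is a function $f\in\FP$ with range $L$ \cite{cr79}. It is \emph{optimal} if proofs in any other system for $L$ have $f$-proofs of the same element that are at most polynomially longer. It is \emph{p-optimal} if these can be computed in polynomial time. When we define a proof system, malformed proofs are mapped to a fixed element of $L$.

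\begin{observation}\label{obs:proofs}
Let $r\in\FP$ have its range in $L$. If $f$ is optimal for $L$, then $r(x)$ has $f$-proofs of length polynomial in $|x|$. If $f$ is p-optimal, they can be computed from $x$ in polynomial time.
\end{observation}
\begin{proof}
Simulate the system $0\pi\mapsto f(\pi)$, $1x\mapsto r(x)$.
\end{proof}

To each hypothesis we attach a kind of \emph{instance} with a \emph{promise}.
\begin{center}
\begin{tabular}{llll}
hypothesis & instance & promise & correct answers\\\hline
\hU & $C$ & at most one witness & the number of witnesses\\
\hDN & $(C_0,C_1)$ & at most one is satisfiable & $b$ with $C_{1-b}$ unsatisfiable\\
\hDC & $(C_0,C_1)$ & at least one is satisfiable & $b$ with $C_b$ satisfiable\\
\hI & $(C_0,C_1)$ & exactly one is satisfiable & $b$ with $C_b$ satisfiable\\
\hT, \hS & $C$ & satisfiable & the witnesses\\
\hC, \hCN & $C$ & unsatisfiable & (not needed)
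\end{tabular}
\end{center}
Pairs that keep the \hDN-, \hDC-, or \hI-promise are called \emph{disjoint}, \emph{covering}, or \emph{complementary}, respectively. We call \hC, \hCN, \hS\ the \emph{proof hypotheses} and the other five the \emph{class hypotheses}.

A \emph{generator} is a polynomial-time map $g$ from words to instances that does not use the oracle. It is \emph{sound} if every $g(x)$ keeps its promise. By the Cook--Levin construction, the problems in each of the five classes are exactly the tasks ``given $x$, find a correct answer to $g(x)$'' for sound generators $g$, up to padding of solutions. For pairs, the functions that select correct answers are the separators. A \emph{Turing reduction} to $g$ is a polynomial-time oracle machine that must succeed whenever its queries $y$ are answered by any function selecting correct answers to $g(y)$. Many-one reductions are a special case.

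For a polynomial-time oracle transducer $F$, let $g_F(\pi)$ be a circuit that computes $F(\pi)$ and evaluates the resulting circuit on its own inputs. Relative to every oracle, $g_F(\pi)$ is satisfiable if and only if $F(\pi)$ is. So proof systems yield sound generators.

We need three combinatorial facts. The first part of the next lemma is from \cite{eeg22}.

\begin{lemma}\label{lem:graph}
Consider a directed graph of out-degree at most $t$. If $A,B$ are disjoint sets of more than $2t$ vertices each, then some $a\in A$ and $b\in B$ are non-adjacent. Every set of $m>2t+1$ vertices contains two non-adjacent ones.
\end{lemma}
\begin{proof}
We have $t(|A|+|B|)<|A||B|$ and $tm<\binom m2$.
\end{proof}

\begin{lemma}[\cite{bi87,hh90,tar89}]\label{lem:bi}
Consider DNFs whose terms have at most $t$ literals. If two of them are never true together, then a decision tree of depth $t^2$ names one that is false. If no assignment satisfies two terms of one such DNF, then a decision tree of depth $t^2$ evaluates it.
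\end{lemma}

The third fact turns probability $1/3$ into overwhelming probability for DNF-like properties, which need not be monotone. Let $Y_s$ be the set formed by $s$ independent uniform words from $\Sigma^n$.

\begin{lemma}\label{lem:amp}
Let $T\ge1536$, and let $\cA\subseteq\cX$ be families of subsets of $\Sigma^n$ with $\Pr[Y_T\in\cA]\ge1/3$. Suppose each $Y\in\cA$ has a set $B(Y)\subseteq\Sigma^n\setminus Y$ of at most $T$ words such that every $X\in\cX$ with $Y\subseteq X$ and $X\cap B(Y)=\emptyset$ lies in $\cA$. Then there is a set $Q$ of at most $T^4$ words such that, whenever $64T^2\le s\le 2^n/(128T^2)$,
\[\Pr[\,Y_s\in\cX\setminus\cA\text{ and }Y_s\cap Q=\emptyset\,]\le2^{1-2T}.\]
\end{lemma}
\begin{proof}
Put $B(Y)=\emptyset$ for $Y\notin\cA$. Let $m=64T$, $\theta=1/(24mT)$, and $Q=\{x\mid\Pr[x\in B(Y_T)]\ge\theta\}$. Then $|Q|\le T/\theta=1536\,T^3\le T^4$.

Draw the $s$ words one by one, and cut the first $mT$ draws into groups $G_1,\dots,G_m$ of $T$ draws. Let $B_i=B(G_i)\setminus Q$. Call $i$ \emph{good} if $G_i\in\cA$ and $B_i$ is disjoint from $\bigcup_{l<i}(G_l\cup B_l)$. Given the earlier groups, this union has at most $2mT$ elements, and each lies in $B_i$ with probability below $\theta$. So $i$ is good with conditional probability at least $1/3-1/12=1/4$. By Hoeffding's bound, the probability of fewer than $2T$ good indices is at most $e^{-6T}\le2^{-2T}$.

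Call a draw a \emph{hit} if it lands in $B_i$ for a group $G_i$ completed earlier. Given the past, each draw is a hit with probability at most $mT/2^n$. So the probability of $2T$ or more hits is at most $(smT/2^n)^{2T}\le2^{-2T}$.

Suppose neither event occurs. For good $i$ the sets $B_i$ are pairwise disjoint, and $B_i$ can meet $Y_s$ only through a hit. Hence $B_i\cap Y_s=\emptyset$ for some good $i$. If moreover $Y_s\cap Q=\emptyset$, then $Y_s$ contains $G_i$ and avoids $B(G_i)$. So $Y_s\in\cX$ implies $Y_s\in\cA$.
\end{proof}

\section{Relativizable Implications}\label{sec:impl}

\begin{theorem}\label{thm:impl}
The implications (I2)--(I6) hold relative to every oracle.
\end{theorem}
\begin{proof}
We prove the contrapositives. Statements in \NP\ or \coNP\ are identified with the circuits that express them.

To (I2): This is the argument of \cite{km00}. Let $h$ be optimal for \TAUT\ and $f$ p-optimal for \SAT. As a proof of $C$, accept an $f$-proof of ``$C$ has an $h$-proof of length at most $m$''. For any proof system $h'$ for \TAUT\ there is a polynomial $p$ such that this statement is true for $C=h'(\pi)$ and $m=p(|\pi|)$. By Observation~\ref{obs:proofs}, its $f$-proof can be computed from $\pi$. So the new system is p-optimal.

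To (I3): Let $f$ be p-optimal for \TAUT, and let $g$ generate a complete problem for \TFNP. As a proof of $C\in\SAT$, accept a word $u$, a multi-output circuit $E$, and an $f$-proof of ``$E$ maps every witness of $g(u)$ to a witness of $C$''. This is sound because $g(u)$ has a witness.

Now let $h$ be a proof system for \SAT. Finding a witness of $h(\pi)$, given $\pi$, is a problem in \TFNP. Its reduction to $g$ yields suitable $u$ and $E$ from $\pi$ in polynomial time. Observation~\ref{obs:proofs} supplies the $f$-proof.

To (I4): Let $f$ be p-optimal for \SAT, and let $(A_0,A_1)$ be a complete disjoint \NP-pair. Consider tuples $(C,u_1,\dots,u_m,E_1,\dots,E_m)$, where $C$ has $m$ inputs. Let $K$ contain such a tuple if $C$ has a witness $y$ such that, for every $p$, the output $E_p(y)$ is an $f$-proof of ``$u_p\in A_{y_p}$''. Two such witnesses that differ in bit $p$ would give $u_p\in A_0\cap A_1$. Hence $K\in\UP$.

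Let $g$ generate a set in \UP. The two sets
\[\{(x,p)\mid g(x)\text{ has a witness whose $p$-th bit is }b\},\qquad b\in\{0,1\},\]
form a disjoint \NP-pair, which reduces to $(A_0,A_1)$ by some $r$. Map $(x,p,y)$ to the statement ``$r(x,p)\in A_{y_p}$'' if $y$ is a witness of $g(x)$, and to a fixed true statement otherwise. By Observation~\ref{obs:proofs}, $f$-proofs of these statements are computable in polynomial time. Let $E_p$ do this for fixed $x$ and $p$, and put $u_p=r(x,p)$ and $C=g(x)$. This reduces the given set to $K$.

To (I5) and (I6): For (I5), let $(A_0,A_1)$ be a complete disjoint \NP-pair and $f$ p-optimal for \SAT. For (I6), let $(A_0,A_1)$ be a complete disjoint \coNP-pair and $f$ p-optimal for \TAUT. In both cases ``$u\in A_0\cup A_1$'' is a statement of the kind that $f$ proves. Let
\[K=\{(u,\pi)\mid\pi\text{ is an $f$-proof of ``$u\in A_0\cup A_1$'', and }u\in A_1\}.\]
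If $\pi$ is such a proof, then $u\in A_1$ is equivalent to $u\notin A_0$. So $K\in\NP\cap\coNP$. For $L\in\NP\cap\coNP$, let $r$ reduce $(\overline L,L)$ to $(A_0,A_1)$. Then $r(x)\in A_0\cup A_1$ for all $x$, and Observation~\ref{obs:proofs} yields proofs $\pi(x)$ of this. The map $x\mapsto(r(x),\pi(x))$ reduces $L$ to $K$.
\end{proof}

\section{Oracle Construction}\label{sec:constr}

\paragraph{Preview of the construction.}
We cut the oracle into widely spaced levels and fill each level with a \emph{gadget}. A gadget has a set $\cG$ of possible configurations and smaller sets $\cP_j$ to which the construction may commit itself. The oracle records which instances keep their promise on all of $\cG$, and these instances are the candidates for complete problems.

If everything that keeps its promise on $\cP_j$ reduces to such instances, the gadget does not endanger completeness. If something does not, the gadget can be used to diagonalize. A polynomial-time computation needs to be analysed on one level only, so gadgets on different levels do not interfere. It then suffices to design a gadget for each minimal admissible set containing a given hypothesis.

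\paragraph{Levels and gadgets.}
Let $n_0=2^{14}$ and $n_{i+1}=2^{\lfloor\sqrt{n_i}\rfloor}$. The oracle contains no word shorter than $n_0$. For $n=n_i$ we always write $N=n_{i+1}$. \emph{Level $n$} consists of the words of lengths $n,\dots,N-1$. Note that $N$ is superpolynomial in $n$, while $N^{100}<2^n$.

Words of length $n$ are \emph{base words}, and the \emph{side} of a base word is its last bit. The longer words of the level are \emph{table words} if they begin with $0$, and \emph{hint words} otherwise.

Given the oracle below level $n$, a gadget specifies nonempty finite sets of \emph{configurations}
\[\cG=\cP_0\supseteq\cP_1\supseteq\cP_2\supseteq\cdots\]
and, for each $\xi\in\cG$, an extension $O_\xi$ of the oracle to level $n$. ``On $\xi$'' means relative to $O_\xi$. The \emph{base set} of $\xi$ is $X=O_\xi\cap\Sigma^n$.

Unless stated otherwise, we identify a configuration with its base set, no hint word belongs to $O_\xi$, and $\cP_j=\cP_1$ for all $j\ge1$. Without hints, a circuit $C$ of size below $N$ can be evaluated on any $X\subseteq\Sigma^n$. Its accepting runs then form a DNF over the base words, with at most $|C|$ literals per term.

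Table words have the same value in all $O_\xi$. The word $0\langle u,v,0^e\rangle$ is in the oracle if and only if $v$ is a prefix of $\tab(u)$, where $e$ only serves as padding. There are two kinds of entries.
\begin{itemize}
\item[T1] $\tab(j,C,D)$ is $1$ if on some $\xi\in\cP_j$ the circuit $C$ is satisfiable and $D$ is unsatisfiable. Otherwise it is $0$.
\item[T2] Let $I$ be an \hH-instance and $\rho$ a partial assignment to base words. Consider the decision trees over base words that answer $I$ correctly on all $\xi\in\cP_j$ consistent with $\rho$. Then $\tab(j,\hH,I,\rho)$ is the root label, a query or an answer, of the first such tree of minimum depth. It is empty if there is no such tree.
\end{itemize}
A table word depends only on the values of shorter words in the $O_\xi$. The same will be true of hint words, so the $O_\xi$ are defined by induction on the length. With at most two T1 entries one can check whether an instance keeps its promise on all of $\cP_j$.

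\paragraph{Taming and enforcing.}
In the next two definitions, $n$ is a sufficiently large level and the content of the lower levels is arbitrary.

A gadget \emph{tames} \hH\ if for every $j\ge1$ there are a polynomial $q$ and a procedure running in time $q(|I|)$ with the following property. It receives $1^n$ and an \hH-instance $I$ with $n\le|I|$ and $q(|I|)<N$ that keeps its promise on $\cP_j$.
\begin{itemize}
\item[A1] For \hU, \hDN, \hDC, and \hT, it outputs, without using the oracle, an instance $I'$ that keeps its promise on $\cG$. On every $\xi\in\cP_{j+1}$, each correct answer to $I'$ is a correct answer to $I$. For \hT, it suffices that the answer begins with a witness of $I$.
\item[A2] For a proof hypothesis, it outputs, without using the oracle, a \emph{guard}. This is a circuit $D$ that is satisfiable on every $\xi\in\cP_{j+1}$, such that $I$ keeps its promise on every $\xi\in\cG$ on which $D$ is satisfiable. For \hC\ and \hS, the guard has no inputs.
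\item[A3] For \hI, it uses the oracle and outputs the correct answer to $I$ on every $\xi\in\cP_j$. This is required for $j=0$ as well.
\end{itemize}
We always take $q$ so large that all table and hint words used lie in level $n$.

A gadget \emph{enforces} \hH\ if there are instances $J_n$, computable from $1^n$ in polynomial time, that keep their promise on $\cP_1$ and satisfy the following for every $j\ge1$.
\begin{itemize}
\item[E1] For a class hypothesis, there is a distribution on $\cP_j$ with three properties.
(a) Every word shorter than $N$ has a \emph{default value}.
(b) Every \hH-instance of size below $N$ that keeps its promise on $\cG$ has a \emph{default answer}. Each default in (a) and (b) is wrong with probability at most $N^{-2}$.
(c) Every fixed answer to $J_n$ is wrong with probability at least $1/2$.
\item[E2] For \hC\ and \hS, every deterministic computation of fewer than $N$ steps runs identically on some $\xi\in\cP_j$ and some $\eta\in\cG$ on which $J_n$ breaks its promise.
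\item[E3] For \hCN, there is a $\xi\in\cP_j$ that agrees, on any given set of fewer than $N$ words, with some $\eta\in\cG$ on which $J_n$ breaks its promise.
\end{itemize}

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item A gadget that tames \hC\ also tames \hCN\ and \hU. Taming \hCN\ implies taming \hDN. Taming \hS\ implies taming \hT, which implies taming \hDC.
\item Let \hH\ be \hU, \hDN, \hI, or \hS. Suppose that, for each required $j$, the instances keeping their promise on $\cP_j$ are answered on $\cP_j$ by decision trees of depth polynomial in their size. Then the gadget tames \hH.
\end{enumerate}
\end{lemma}
\begin{proof}
To (i): A guard for \hC\ is one for \hCN. For a \hU-instance $C$, take an inputless guard $D$ for the circuit that accepts pairs of distinct witnesses of $C$, and let $I'=C\wedge D$. For a disjoint pair, take a guard $D$ for $C_0\times C_1$, and let $I'=(C_0\times D,C_1\times D)$. For a \hT-instance $C$ with \hS-guard $D$, let $I'=C\vee\neg D$. For a covering pair, apply A1 for \hT\ to the circuit $(b,y)\mapsto C_b(y)$, and fix the first input of the result to $0$ and to $1$.

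To (ii): Following the T2 entries reduces the minimum depth with each query. This gives a polynomial-time algorithm that answers $I$ on $\cP_j$, and we cut it off at its time bound on other configurations. This is A3. For \hU\ and \hDN, let $I'$ consist of inputless circuits that run the algorithm and test its output. For \hS, the guard runs the algorithm and verifies the witness it returns.
\end{proof}

\paragraph{Oracle construction.}
Fix a finite nonempty set $\cM$ of gadgets. Partition the levels into infinitely many infinite \emph{tracks}, and assign a gadget to each track so that every gadget gets infinitely many. The track and gadget of level $n$ should be computable from $1^n$ in polynomial time.

Stage $s\ge1$ starts with a sequence $\sigma_s$ of configurations for the first few levels and a finite set $K_s$ of \emph{committed} tracks. Both are empty for $s=1$. An extension of $\sigma_s$ is \emph{$s$-valid} if every added level on a track in $K_s$ receives a configuration from $\cP_s$. Stage $s$ chooses a proper $s$-valid extension $\sigma_{s+1}$ and a set $K_{s+1}\supseteq K_s$. The limit is the oracle $O$, and it is $s$-valid for every $s$.

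Each stage treats one of the following countably many tasks, with $\tau_{\hH,g}$ coming before all $\tau_{\hH,g,\Gamma,R}$. For proof hypotheses we only use the generators $g=g_F$, each listed with its transducer $F$.

\medskip\noindent
\textbf{Task $\tau_{\hH,g}$:} If some $s$-valid extension defines all words of length at most $|g(x)|$ and makes $g(x)$ break the \hH-promise, for some $x$, choose such an extension. Otherwise call $(\hH,g)$ \emph{safe} and extend validly. In this case also \emph{reserve}, for each $\Gamma\in\cM$, a track of $\Gamma$ outside $K_s$, and add these tracks to $K_{s+1}$.

\begin{observation}\label{obs:safe}
Let $(\hH,g)$ be declared safe in stage $s$. Let $n$ be a level beyond $\sigma_s$, with the lower levels filled as in $O$. Then every $g(x)$ of size below $N$ keeps its promise on $\cP_s$ if the track of $n$ is in $K_s$, and on $\cG$ otherwise.
\end{observation}

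\noindent
\textbf{Task $\tau_{\hH,g,\Gamma,R}$:} Here $\Gamma\in\cM$ enforces \hH, and $R$ is an oracle machine with polynomial time bound $p$. If $(\hH,g)$ is not safe, just extend validly. Otherwise take a new level $n$ on the track of $\Gamma$ reserved for $(\hH,g)$. Take it so large that all computations and instances below have length less than $N$. Fill the lower levels validly, and choose $\xi\in\cP_s$ on which the following holds.
\begin{itemize}
\item For a class hypothesis: for some choice of correct answers to $g$, the machine $R(1^n)$ does not output a correct answer to $J_n$.
\item For \hC\ and \hS: $F(R(1^n))\ne J_n$.
\item For \hCN: $F(\pi)\ne J_n$ for all $\pi$ with $|\pi|\le p(n)$.
\end{itemize}

Such a $\xi$ exists. By Observation~\ref{obs:safe}, the relevant $g(y)$ keep their promise on $\cG$. In the first case, run $R(1^n)$ with default values and default answers. With probability at least $1-1/N$ all defaults used are right, and with probability at least $1/2$ the output is wrong. Take a $\xi$ for which both happen.

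In the second case, apply E2 to the computation $F(R(1^n))$. In the third case, take $\xi$ from E3. If the stated condition failed on $\xi$, we would have $F(\pi)=J_n$, for some polynomially long $\pi$, on an $\eta\in\cG$ where $J_n$ breaks its promise. Then $g_F(\pi)$ would break its promise on $\eta$, a contradiction.

\begin{theorem}\label{thm:mix}
The following holds relative to $O$.
\begin{enumerate}
\item If some gadget in $\cM$ enforces \hH, then \hH\ is true. For a class hypothesis, each problem of the class fails to be Turing-hard for some problem built from the instances $J_n$ of that gadget.
\item If all gadgets in $\cM$ tame \hH, then \hH\ is false. For $\hH=\hI$ we even have $\P=\NP\cap\coNP$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $g$ is sound relative to $O$, then $(\hH,g)$ is declared safe in some stage $s$.

To (i): Let $\Gamma$ enforce \hH. Map $1^n$ to $J_n$ if $n$ is a level on the track of $\Gamma$ reserved for $(\hH,g)$ and is filled after stage $s$. Map all other words to a fixed instance that keeps the promise. These levels carry configurations from $\cP_1$, so this generator is sound. For a class hypothesis, the tasks $\tau_{\hH,g,\Gamma,R}$ show that it does not Turing-reduce to $g$. For a proof hypothesis, they show that $F$ violates the conclusion of Observation~\ref{obs:proofs}.

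To (ii): We first describe how to process $g(x)$. Let $q$ be a polynomial that works for all gadgets in $\cM$ with $j=s$, and with $j=0$ in A3. Enlarge it to cover the table queries below. Fix $i_0$ such that all levels $n_i$ with $i\ge i_0$ are sufficiently large, are filled after stage $s$, and satisfy $q(n_i)<n_{i+1}$.

Given $x$, take the least $i\ge i_0$ with $q(|g(x)|)<n_{i+1}$, and put $n=n_i$. Pad $g(x)$ to an instance $I$ of size $\max(|g(x)|,n)$. By minimality, $n\le\max(n_{i_0},q(|g(x)|))$. So $|I|$ is polynomial in $|x|$, and $q(|I|)<N$.

If the track of $n$ is in the finite set $K_s$, then $I$ keeps its promise on $\cP_s$ by Observation~\ref{obs:safe}. The actual configuration lies in $\cP_{s+1}$, and we apply the taming procedure for $j=s$. Otherwise $I$ keeps its promise on $\cG$, and we use $I'=I$, the constant guard $1$, or A3 with $j=0$. For \hI\ this answers $g(x)$ in polynomial time.

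For the other class hypotheses, let $V$ be the set of all $(I',1^n)$ for which the table of level $n$ confirms that $I'$ keeps its promise on $\cG$. Then $V\in\P$. The instances in $V$ keep their promise relative to $O$, since the actual configuration is in $\cG$. So answering them is a problem of the class, where inputs outside $V$ are treated as a fixed instance that keeps the promise. By A1, the map $x\mapsto(I',1^n)$ is a many-one reduction from $g$ to this problem. Hence the problem is complete.

For a proof hypothesis, accept $(C,D,y,1^n)$ as a proof of $C$ under two conditions. First, $D(y)=1$. Second, the table of level $n$ confirms that $C$ keeps its promise on every $\xi\in\cG$ on which $D$ is satisfiable. This system is sound.

Let $F$ be any proof system for the same set, let $F(\pi)=C$, and let $D$ be the guard obtained for $g_F(\pi)$. The conjunction $D'$ of $D$ and the test ``$F(\pi)=C$'' is satisfiable relative to $O$, and it meets the second condition. This gives a proof of $C$ of polynomial length. For \hC\ and \hS, the circuit $D'$ has no inputs, so the proof is computable in polynomial time.
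\end{proof}

\paragraph{The gadgets.}
We now construct the following gadgets.
\begin{center}
\begin{tabular}{lll}
gadget & pattern & enforces\\\hline
$\Gamma_0$ & $\emptyset$ & \\
$\Gamma_1$ & \hCN, \hC & \hCN\\
$\Gamma_2$ & \hDN, \hCN, \hC & \hDN\\
$\Gamma_3$ & \hU, \hDN, \hCN, \hC & \hU, \hDN\\
$\Gamma_4$ & \hI, \hDN, \hCN, \hC & \hI\\
$\Gamma_5$ & \hC, \hS & \hC, \hS\\
$\Gamma_6$ & \hU, \hC, \hS & \hU\\
$\Gamma_7$ & \hI, \hC, \hS & \hI\\
$\Gamma_8$ & \hI, \hDC, \hT, \hS & \hI\\
$\Gamma_9$ & \hDC, \hT, \hS & \hDC\\
$\Gamma_{10}$ & \hT, \hS & \hT
\end{tabular}
\end{center}
A gadget is \emph{correct} if it enforces the hypotheses in the last column and tames every hypothesis outside its pattern. We use Lemma~\ref{lem:tame} freely. Throughout, $t$ is the size of the instance at hand, and $L_b$ is the circuit that accepts the elements of the base set on side $b$.

In $\Gamma_0$, every $\cP_j$ consists of all subsets of $\Sigma^n$. Then A1 and A2 are trivial, and A3 follows from Lemma~\ref{lem:bi}. So $\Gamma_0$ is correct.

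For gadgets with hints, the next lemma limits the effect of adding base words.

\begin{lemma}\label{lem:stable}
Let $\cY\subseteq\cX$ be sets of configurations, identified with their base sets, and let $\ell<N$. Suppose each hint word $z$ with $|z|\le\ell$ is constant on $\cX$ or has the following property. For every $Y\in\cY$ there is a circuit $D$ with $|D|<|z|$, satisfiable on $Y$, such that $z$ has its $Y$-value on every $X\in\cX$ on which $D$ is satisfiable.

Then for all $Y\in\cY$, all circuits $C$ with $|C|\le\ell$, and all inputs $y$, there is a set $B\subseteq\Sigma^n\setminus Y$ with $|B|\le|C|$ such that $C(y)$ runs identically on $Y$ and on every $X\in\cX$ with $Y\subseteq X$ and $X\cap B=\emptyset$.
\end{lemma}
\begin{proof}
We use induction on $|C|$. For each query $z$ of $C(y)$ on $Y$ we put at most $|z|$ words into $B$. For a base word we take $\{z\}\setminus Y$. For a word that is constant on $\cX$ we take nothing. For any other hint word we take the set that the induction hypothesis gives for $D$ and one of its witnesses on $Y$.
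\end{proof}

\paragraph{Gadgets with at most two words.}
In $\Gamma_1,\Gamma_2,\Gamma_3$, the set $\cG$ consists of all $X$ with $|X|\le2$. The set $\cP_1$ is $\{\emptyset\}$ in $\Gamma_1$. In $\Gamma_2$ it consists of the $X\in\cG$ that lie on one side. In $\Gamma_3$ it consists of the $X$ with $|X|\le1$.

The gadget $\Gamma_4$ arises from $\Gamma_2$ by deleting the configuration $\emptyset$ and adding hints. The word $1C$ is in $O_X$ if and only if $C$ is satisfiable on $X$ and on every member of $\cP_1$. These hints are constant on $\cP_1$.

\begin{lemma}\label{lem:small}
The gadgets $\Gamma_1,\dots,\Gamma_4$ are correct.
\end{lemma}
\begin{proof}
\emph{Taming \hS\ and \hI.} In $\Gamma_4$, the guard for $C$ queries $1C$. In the other three gadgets, every $\cP_j$ with $j\ge0$ is closed under subsets. Let $C$ be satisfiable on all of $\cP_j$. Take a witness on the set of elements found so far, and query the base words it uses. Either it is a witness on $X$, or we find a new element. After at most three rounds we have a witness, so there is a tree of depth $3t$. Applied to $(b,y)\mapsto C_b(y)$, this also answers complementary pairs.

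\emph{Taming \hU\ and \hDN.} In $\Gamma_1$, trees of depth $0$ answer all instances on $\cP_1$. It remains to tame \hU\ in $\Gamma_2$ and $\Gamma_4$. Let $C$ have at most one witness on each member of $\cP_1$. In $\Gamma_4$, first replace each hint query by the T1 query that returns its value on $\cP_1$. Now $C$ depends only on the base set; let $t$ be its new size.

Say that a witness \emph{sees} the elements of $X$ that it queries. Let $Z$ be the set of words $b$ on side $1$ such that some witness on $\{b\}$ sees $b$. If $|Z|>2t+1$, Lemma~\ref{lem:graph} gives $b,b'\in Z$ such that the witness of neither queries the other word. These are two distinct witnesses on $\{b,b'\}\in\cP_1$, which is impossible. So $|Z|\le2t+1$, and $Z$ can be listed in polynomial time by prefix search with T1.

Let $C'$ accept $y$ if $C$ does, $y$ does not see elements on both sides, and $y$ sees no element on side $0$ in case $X\cap Z\ne\emptyset$. On $\cP_1$ we have $C'=C$. Now let $X=\{a,b\}$ with $a$ on side $0$ and $b$ on side $1$. If $b\in Z$, no witness of $C'$ sees $a$, so all are witnesses of $C$ on $\{b\}$. If $b\notin Z$, none sees $b$, so all are witnesses of $C$ on $\{a\}$. Hence $C'$ has at most one witness on each member of $\cG$.

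\emph{Enforcing.} In $\Gamma_1$, let $J_n=L_0\vee L_1$. Then E3 holds with $\xi=\emptyset$ and $\eta$ a singleton outside the given set.

In the other gadgets, take a uniformly random singleton. Let $J_n=L_1$ for \hU\ and $J_n=(L_0,L_1)$ otherwise. Parts (a) and (c) of E1 are clear.

For (b), let $(C_0,C_1)$ be disjoint on $\cG$, and let $S_b$ be the set of all $a$ such that $C_b$ is satisfiable on $\{a\}$. Lemma~\ref{lem:stable} applies to the singletons and $\cX=\cG$, with $D=C$ for a nonconstant hint $1C$. Draw edges from each $a\in S_b$ to the set $B$ that protects one of its witnesses. If $S_0$ and $S_1$ both had more than $2t$ elements, Lemma~\ref{lem:graph} would give a two-element set on which both circuits are satisfiable. So $|S_{1-b}|\le2t$ for some $b$, and this $b$ is the default answer.

Finally, let $C$ keep the \hU-promise on $\cG$ in $\Gamma_3$. If $C$ has a witness on $\emptyset$, this witness survives on all but $t$ singletons, and the default is $1$. Otherwise every witness on a singleton sees its element. As for $Z$, at most $2t+1$ singletons then have a witness, and the default is $0$.
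\end{proof}

\paragraph{Gadgets along a path.}
Here membership in $\cP_j$ has short certificates, which are hard to find. Using prefixes of equal length, fix disjoint sets $Z_{-n},\dots,Z_n,U\subseteq\Sigma^n$ of equal size at least $2^n/(8n)$. The $Z_p$ are called \emph{zones}. The \emph{block} $\cB_p$ consists of the sets $A\cup W$ with $\emptyset\ne A\subseteq Z_p\cup Z_{p+1}$ and $W\subseteq U$, subject to these conditions:
\begin{itemize}
\item In $\Gamma_5$, $0\le p<n$ and $W=\emptyset$.
\item In $\Gamma_6$, $0\le p<n$, and $|W|\le1$ unless $p=0$.
\item In $\Gamma_7$, $-n\le p<n$ and $W=\emptyset$.
\end{itemize}
The set $\cG$ is the union of the blocks. For $1\le j\le n-2$, the set $\cP_j$ contains the configurations that avoid all $Z_p$ with $|p|\le j$. It is the union of the blocks with $p>j$ or $p<-j-1$. For larger $j$ let $\cP_j=\cP_{n-2}$.

If an instance of size below $N$ keeps the \hU- or \hDN-promise on a block, it also keeps it for $A=\emptyset$. Indeed, two offending witnesses would survive the addition of a zone element that neither queries.

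\begin{lemma}\label{lem:pathtrees}
Let $t<N$. In each of the following cases, a decision tree of depth $6nt^2$ answers the instance on the given union of blocks.
\begin{enumerate}
\item In $\Gamma_5$ or $\Gamma_7$, the instance keeps the \hU-promise on a union of blocks.
\item In any of the three gadgets, it is complementary on a union of consecutive blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find a tree of depth $3t^2$ for each block. Lemma~\ref{lem:bi} does this directly, except for the blocks of $\Gamma_6$ with $|W|\le1$.

For such a block and each $b$, consider two DNFs over $Z_p\cup Z_{p+1}\cup U$. The first consists of the terms of $C_b$ without a positive literal from $U$. The second consists of the terms of $C_{1-b}$ with at most one. They are never true together, since we could shrink $W$ to at most one word and keep both terms true.

Run the trees of Lemma~\ref{lem:bi} for $b=0$ and $b=1$. If one of them reports that its second DNF is false, then $b$ is the answer. Otherwise both report that their first DNF is false. Then they must have found an element of $W$, because they would otherwise report the same on $A$ alone, where one circuit is satisfiable. So $W$ is known, and a third application of Lemma~\ref{lem:bi} gives the answer.

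Now run the trees of all blocks in the union. Let $v_p$ be the output for $\cB_p$, and let $X^+$ be the set of elements found. It suffices to show that $v_p$ is the same for all blocks that contain a configuration consistent with the query results.

In (i), each such $v_p$ is the number of witnesses on $X^+$, even if $X^+=\emptyset$. In (ii), if $X^+$ meets a zone, then $X^+$ is itself a consistent configuration in each such block. Otherwise $X^+\subseteq U$. If $|X^+|\ge2$, only $\cB_0$ qualifies. If $|X^+|\le1$, take an unqueried $a\in Z_p$. Then $X^+\cup\{a\}$ is consistent and lies in both $\cB_{p-1}$ and $\cB_p$, so $v_{p-1}=v_p$.
\end{proof}

\begin{lemma}\label{lem:path}
The gadgets $\Gamma_5,\Gamma_6,\Gamma_7$ are correct.
\end{lemma}
\begin{proof}
\emph{Taming.} Let $n\ge j+3$. For \hCN, the guard accepts the elements of $X$ in zones $Z_p$ with $|p|\ge j+2$. It is satisfiable on $\cP_{j+1}$, and each configuration on which it is satisfiable lies in $\cP_j$.

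For \hT, let $C'(y,x)$ accept if $C(y)=1$ or if $x\in X\cap Z_p$ for some $|p|\le j$. The second alternative is available on all of $\cG\setminus\cP_j$ and nowhere on $\cP_j$.

Lemma~\ref{lem:pathtrees} shows that $\Gamma_5$ and $\Gamma_7$ tame \hU, and that $\Gamma_5$ and $\Gamma_6$ tame \hI.

\emph{Enforcing.} In $\Gamma_5$, let $J_n$ accept the elements of $X\cap Z_0$ for \hC, and those of $X\setminus Z_0$ for \hS. Run the given computation on the empty base set, and pick unqueried $a\in Z_n$ and $a'\in Z_0$. Then $\xi=\{a\}$ and $\eta=\{a'\}$ satisfy E2.

In $\Gamma_7$, let $J_n$ be the pair of circuits that accept the elements of $X$ in negative zones and in positive zones. Take a uniformly random singleton from $Z_{-n}\cup Z_n$. A pair that is complementary on $\cG$ has a tree by Lemma~\ref{lem:pathtrees}. Its output on the empty base set is correct for all but $6nt^2$ of these singletons, and we take it as the default.

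In $\Gamma_6$, let $J_n$ accept the elements of $X\cap U$ on side $1$. Take $X=\{a,u\}$ with independent uniform $a\in Z_n$ and $u\in U$. Let $C$ keep the \hU-promise on $\cG$, and let $v$ be its number of witnesses on $\emptyset$. Lemma~\ref{lem:bi}, applied to the subsets of $Z_0\cup Z_1\cup U$, shows that $C$ has $v$ witnesses on $\{u\}$ for all but $t^2$ words $u$. For each fixed $u$, apply the lemma to the sets $A\cup\{u\}$ with $A\subseteq Z_n$. It shows that adding $a$ changes the number of witnesses for at most $t^2$ words $a$. So $v$ is the default answer.

In the last two cases, parts (a) and (c) of E1 are clear.
\end{proof}

\paragraph{Gadgets with a limit point.}
In the remaining gadgets, $\cG=\cP_1\cup\{*\}$, where $*$ has the empty base set. We will find a distribution $\mu$ on $\cP_1$ with this property:
\begin{equation}\tag{$\ast$}\label{eq:limit}
\Pr_{\xi\sim\mu}[O_\xi\text{ and }O_*\text{ differ on }z]\le N^{-3}\qquad\text{for every word $z$ shorter than $N$.}
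\end{equation}
Then a witness on $*$ for a circuit of size below $N$ remains a witness with probability at least $1-N^{-2}$. This has two consequences.
\begin{itemize}
\item A circuit that is unsatisfiable on $\cP_1$ is unsatisfiable on $\cG$. So the gadget tames \hC\ with the constant guard $1$.
\item Parts (a) and (b) of E1 hold for \hT, \hDC, and \hI, with the defaults taken from $*$.
\end{itemize}

In $\Gamma_8$, the set $\cP_1$ consists of the singletons, $\mu$ is uniform, and $J_n=(L_0,L_1)$. Property \eqref{eq:limit} is clear, so $\Gamma_8$ is correct.

The gadgets $\Gamma_9$ and $\Gamma_{10}$ have a hint word $h(I)=10I$ for each pair $I=(C_0,C_1)$. If $I$ is not complementary on all of $\cP_1$, this word has value $0$ everywhere. Otherwise its value on $\xi\in\cP_1$ is the correct answer to $I$, and its value on $*$ is a bit $b(I)$ specified below. These hints meet the assumption of Lemma~\ref{lem:stable} for all $\cX\subseteq\cP_1$: take for $D$ the circuit $C_b$ that is satisfiable on $Y$.

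Given \eqref{eq:limit}, the query $h(I)$ tames \hI. Its value is correct on $\cP_1$ by definition. If $I$ is also complementary on $*$, then some $\xi\in\cP_1$ agrees with $*$ on $h(I)$ and on the queries of a witness. So the value is correct on $*$ too.

In $\Gamma_9$, the set $\cP_1$ consists of the nonempty sets with at most one word on each side. The distribution $\mu$ is uniform on singletons, $b(I)$ is the most frequent answer on singletons, and $J_n=(L_0,L_1)$.

\begin{lemma}\label{lem:pair}
The gadget $\Gamma_9$ is correct.
\end{lemma}
\begin{proof}
Only \eqref{eq:limit} remains to be shown, and only for $z=h(I)$ with $I$ complementary on $\cP_1$. Let $S_{e,v}$ be the set of words $a$ on side $e$ such that the answer on $\{a\}$ is $v$. As in Lemma~\ref{lem:small}, the sets $S_{0,v}$ and $S_{1,1-v}$ cannot both have more than $2t$ elements. Choose $v$ with $|S_{0,v}|>2t$. Then $|S_{1,1-v}|\le2t$, hence $|S_{1,v}|>2t$, hence $|S_{0,1-v}|\le2t$. So $v=b(I)$, and all but $4t$ singletons have this answer.
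\end{proof}

\paragraph{The gadget that separates \hT\ from \hDC.}
Taming \hDC\ amounts to the following. For each covering pair, a few facts that are true on $*$ must guarantee that one particular circuit is satisfiable. We achieve this with configurations of different \emph{ranks}. The small sets of low rank force one circuit of the pair to be satisfiable with probability $1/3$. The larger sets of higher rank then satisfy it almost surely, unless they meet a small exceptional set. A circuit cannot tell ranks apart that are high compared to its size.

Let $T_0=n$ and $T_{c+1}=T_c^3$, and let $k$ be least with $T_{k-1}\ge N$. Then $T_{k-1}<N^3$ and $T_k<N^9$. The \emph{degree} of a pair $I$ with $|I|<N$ is the least $c$ with $|I|\le T_c$, so it is below $k$.

We define families $\cX_0\supseteq\dots\supseteq\cX_k$, where $\cX_0$ consists of all nonempty subsets of $\Sigma^n$, and put
\[\cP_1=\{(r,X)\mid0\le r\le k,\ X\in\cX_r\}.\]
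The configuration $(r,X)$ has rank $r$ and base set $X$. Besides the hints $h(I)$, there are \emph{rank words} $1^{T_c+1}$. Such a word belongs to $O_{(r,X)}$ if and only if $r\le c$, and it never belongs to $O_*$. By induction on the length of words,
\begin{equation}\tag{$\ast\ast$}\label{eq:rank}
\text{for $r\ge c$, the configurations $(r,X)$ and $(c,X)$ agree on all words of length at most $T_c$.}
\end{equation}
So the restrictions of all configurations to these lengths depend only on $\cX_0,\dots,\cX_c$. We can therefore define the families in turn. We maintain
\begin{equation}\tag{$\ast{\ast}\ast$}\label{eq:large}
\Pr[Y_{T_r}\notin\cX_c]\le\sum_{e<c}2^{2-T_e}<1/3\qquad\text{for all }c\le r\le k,
\end{equation}
which is trivial for $c=0$.

Suppose $\cX_c$ is defined and $c<k$. For a pair $I=(C_0,C_1)$ of degree $c$ that is covering on $\cP_1$, let
\[\cA_b(I)=\{X\in\cX_c\mid C_b\text{ is satisfiable on }(c,X)\}.\]
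Let $b(I)$ be a bit that maximizes $\Pr[Y_{T_c}\in\cA_b(I)]$. It depends only on $\cX_0,\dots,\cX_c$ and on words of length at most $|I|$. So using it as the value of $h(I)$ on $*$ is not circular.

The two families $\cA_b(I)$ cover $\cX_c$, so by \eqref{eq:large} the maximum is at least $1/3$. Apply Lemma~\ref{lem:stable} with $\ell=|I|$ to the configurations of rank $c$, on which the rank words are constant. It shows that $\cA_{b(I)}(I)\subseteq\cX_c$ meets the assumption of Lemma~\ref{lem:amp} with $T=T_c$. Let $Q(I)$ be the resulting set of at most $T_c^4$ words, and define
\[\cX_{c+1}=\{X\in\cX_c\mid\text{for all such $I$, if }X\cap Q(I)=\emptyset\text{ then }X\in\cA_{b(I)}(I)\}.\]

For $c<r\le k$ we have $64T_c^2\le T_r\le2^n/(128T_c^2)$. There are fewer than $2^{T_c+1}$ pairs of degree $c$. So Lemma~\ref{lem:amp} gives $\Pr[Y_{T_r}\in\cX_c\setminus\cX_{c+1}]\le2^{2-T_c}$, which proves \eqref{eq:large} for $c+1$. This completes the definition of $\Gamma_{10}$. Together with \eqref{eq:rank}, it yields:

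\begin{observation}\label{obs:rank}
Let $I$ have degree $c$ and be covering on $\cP_1$. Then $C_{b(I)}$ is satisfiable on every $(r,X)\in\cP_1$ with $r>c$ and $X\cap Q(I)=\emptyset$.
\end{observation}

\begin{lemma}\label{lem:rank}
The gadget $\Gamma_{10}$ is correct.
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $(k,Y_{T_k})$ conditioned on $Y_{T_k}\in\cX_k$. By \eqref{eq:large}, the base set meets a given set of at most $N^{12}$ words with probability at most $\frac32N^{21}/2^n\le N^{-3}$. This proves \eqref{eq:limit} for base words. By Observation~\ref{obs:rank} and $|Q(I)|\le N^{12}$, it also proves \eqref{eq:limit} for the hints $h(I)$. No rank word is present on $*$ or at rank $k$. So \eqref{eq:limit} holds, and the gadget tames \hC\ and \hI.

It enforces \hT\ with $J_n=L_0\vee L_1$. This circuit is satisfiable on $\cP_1$, and a fixed word is a witness with probability at most $N^{-3}$.

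It remains to tame \hDC. Let $I$ be covering on $\cP_1$, of size $t\ge n$ and degree $c$. Then $T_c\le t^3$. The input of $C'_b$ is a list $\rho$ of at most $t^{12}+1$ words of length at most $t^3+1$, each with a claimed value. The circuit accepts if two conditions hold. First, the oracle agrees with $\rho$. Second, T1 confirms that $C_b$ is satisfiable on every member of $\cP_1$ that agrees with $\rho$.

On each $\xi\in\cP_1$, if $C'_b$ is satisfiable then so is $C_b$. Thus correct answers to $I'=(C'_0,C'_1)$ are correct for $I$.

We show that $I'$ is covering on $\cG$. On $\xi\in\cP_1$, let $\rho$ list the queries of a witness of $C_0$ or $C_1$. On $*$, let $\rho$ state that the words of $Q(I)$ and the rank word $1^{T_c+1}$ are absent. Every member of $\cP_1$ that agrees with this list has rank above $c$ and avoids $Q(I)$. By Observation~\ref{obs:rank}, $C'_{b(I)}$ accepts $\rho$.
\end{proof}

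All eleven gadgets are now available, and we can combine them.

\begin{theorem}\label{thm:main}
Let $\cS$ be a set of the eight hypotheses. There is an oracle relative to which exactly the hypotheses in $\cS$ hold if and only if $\cS$ is admissible. In that case the oracle can be chosen with these further properties:
\begin{enumerate}
\item No class whose hypothesis is in $\cS$ has a Turing-complete problem.
\item If $\hI\notin\cS$, then $\P=\NP\cap\coNP$.
\item The polynomial hierarchy is infinite.
\end{enumerate}
\end{theorem}
\begin{proof}
Admissibility is necessary by (I1) and Theorem~\ref{thm:impl}. Let $\cS$ be admissible, and let $\cM$ consist of the gadgets whose pattern is contained in $\cS$. Note that $\Gamma_0\in\cM$. Every hypothesis outside $\cS$ is tamed by all of $\cM$. By Theorem~\ref{thm:mix}(ii) it is false, and (ii) holds.

For the hypotheses in $\cS$ we use Theorem~\ref{thm:mix}(i), which also gives (i).
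\begin{itemize}
\item If \hCN, \hDN, \hDC, or \hT\ is in $\cS$, then by (I1) the set $\cM$ contains $\Gamma_1$, $\Gamma_2$, $\Gamma_9$, or $\Gamma_{10}$, respectively.
\item If $\hU\in\cS$, then $\Gamma_3$ or $\Gamma_6$ is in $\cM$ by (I1) and (I4).
\item Let $\hI\in\cS$. If $\hDN\in\cS$, then $\Gamma_4\in\cM$. Otherwise $\hS\in\cS$ by (I5), and $\Gamma_7$ or $\Gamma_8$ is in $\cM$ by (I6).
\item Let $\hC\in\cS$. By (I2), either $\hCN\in\cS$, which implies \hC, or $\Gamma_5\in\cM$.
\item Let $\hS\in\cS$. By (I3), either $\hT\in\cS$, which implies \hS, or $\Gamma_5\in\cM$.
\end{itemize}

For (iii) we add further tasks. This does not affect Theorem~\ref{thm:mix}, since they only make valid extensions. We use the theorem of Yao and H{\aa}stad \cite{yao85,has89} in the following form. For each $d$ there is a \PH-machine $M_d$ whose result on $1^n$ depends only on the oracle words of length $n$. For each $c$ and all large $n$, this function of $2^n$ bits has no unbounded fan-in circuit of depth $d$ and size $2^{n^c}$.

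On a large level of $\Gamma_0$, the result of a given $\Sigma^p_k$-machine on $1^n$ is computed from the base words by such a circuit of depth $k+1$ \cite{fss84}. All base sets are allowed on this level. So for each $\Sigma^p_k$-machine, a task can choose a level and a base set on which it disagrees with $M_{k+1}$. Hence $\PH\ne\Sigma_k^p$ for all $k$.
\end{proof}

Write $\mathrm{DisjUP}$ and $\mathrm{DisjCoUP}$ for the disjoint pairs of sets in \UP\ and in $\mathrm{coUP}$. The first corollary contains the main theorem of \cite{eeg22}.

\begin{corollary}\label{cor:eeg}
Relative to some oracle, $\P=\NP\cap\coNP$, the polynomial hierarchy is infinite, and the following holds.
\begin{enumerate}
\item \UP\ and \TFNP\ have no Turing-complete problems.
\item No pair in \DisjNP\ is Turing-hard for $\mathrm{DisjUP}$.
\item No pair in \DisjCoNP\ is Turing-hard for $\mathrm{DisjCoUP}$.
\end{enumerate}
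\end{corollary}
\begin{proof}
Let $\cS$ contain all hypotheses except \hI. Then $\Gamma_3,\Gamma_9\in\cM$. In both gadgets, $L_0$ and $L_1$ have at most one witness each on every member of $\cP_1$. So the pairs from Theorem~\ref{thm:mix}(i) lie in $\mathrm{DisjUP}$ and $\mathrm{DisjCoUP}$, respectively.
\end{proof}

\begin{corollary}\label{cor:tfnp}
Relative to some oracle, \TFNP\ has no Turing-complete problem, although there is a many-one complete disjoint \coNP-pair, \TAUT\ has a p-optimal proof system, $\P=\NP\cap\coNP$, and the polynomial hierarchy is infinite.
\end{corollary}
\begin{proof}
Take $\cS=\{\hT,\hS\}$.
\end{proof}

\begin{corollary}\label{cor:ten}
If $\P\ne\NP$ and $\NP\ne\coNP$ are added to the eight hypotheses, then exactly 49 truth assignments hold relative to some oracle. These are the 45 admissible ones with $\NP\ne\coNP$, the one with $\P=\NP$, and three with $\P\ne\NP=\coNP$, in which $\cS$ is $\emptyset$, $\{\hC,\hS\}$, or $\{\hU,\hC,\hS\}$.
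\end{corollary}
\begin{proof}
Relative to every oracle, $\P=\NP$ refutes all eight hypotheses, and $\NP=\coNP$ refutes \hCN, \hT, and \hI\ (see \cite{deg24}). By Table~\ref{tab:count}, no unlisted assignment can occur. The first 45 are realized by Theorem~\ref{thm:main}, the case $\P=\NP$ by \cite{bgs75}, and the case $\{\hU,\hC,\hS\}$ by \cite{deg24}.

For the other two, run the construction with a single gadget whose configurations are the singletons. A circuit is then unsatisfiable if and only if, on a suitable level, there is a base word $a\in O$ such that T1 reports no witness on $\{a\}$. So $\NP=\coNP$.

With $\cP_1=\cG$, conditions A1 and A2 are trivial, so $\cS=\emptyset$. A polynomial-time machine cannot determine the side of $a$ on all singletons of a large level. So additional tasks ensure $\P\ne\NP$.

Now let $\cP_1$ consist of the singletons on side $0$. This gadget tames \hU\ with $I'=C\times L_0$. It enforces \hC\ with $J_n=L_1$: run the given computation on the empty base set, and pick an unqueried word on each side. Finally, \hS\ follows from (I2).
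\end{proof}

\end{document}
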